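# Rigidity and universal instability of double exponential mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shchetka found two analytic deformations of one hyperbolic automorphism of $\mathbb T^2$ along which the exponent of double exponential mixing drops discontinuously. We prove that it drops along every nontrivial analytic area-preserving deformation of every hyperbolic automorphism of $\mathbb T^2$. There are two reasons. The exponent is maximal only for maps analytically conjugate to the linear model. And in any dimension, it is constant on an analytic family outside a set of capacity zero. We also compute the exponent exactly for Blaschke deformations of all hyperbolic automorphisms of $\mathbb T^2$, and for deformations of certain irreducible automorphisms in every dimension.

## 1. Introduction

Let $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$, with normalized Lebesgue measure $\mu$ and coordinates $z_j=e^{ix_j}$. For $k\in\mathbb Z^d$ let $|k|$ be the $\ell^1$ norm, and put $\|f\|_\rho^2=\sum_k|f_k|^2e^{2\rho|k|}$, where $f_k$ are the Fourier coefficients.

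Let $T$ preserve $\mu$. Call $\gamma>0$ *admissible* if there are $\rho,c,C>0$ such that, for all $f,g$ and $n\ge0$,
$$\Big|\int (f\circ T^n)\,\bar g\,d\mu-\int f\,d\mu\int\bar g\,d\mu\Big|\le C\exp(-ce^{\gamma n})\,\|f\|_\rho\|g\|_\rho. \tag{1}$$
Let $\gamma(T)$ be the supremum of the admissible exponents, or $0$ if there are none. If $\gamma(T)$ is itself admissible, it is the *sharp exponent* in the sense of [S1].

### Previous results

Double exponential mixing of toral automorphisms comes from Lind's Fourier argument [Li]. For an automorphism with irreducible characteristic polynomial, the exponent $h_{\rm top}/d$ appears in Fannjiang–Wołowski [FW] and Feng–Iyer [FI].

For nonlinear diffeomorphisms, the best result I know is the main theorem of Shchetka [S1]. It concerns the matrix $\left(\begin{smallmatrix}5&2\\2&1\end{smallmatrix}\right)$, whose sharp exponent is $\frac12\log(3+2\sqrt2)$, and two explicit area-preserving analytic deformations of it. At nonzero parameters, the first has sharp exponent $\frac12\log(2+\sqrt3)$ and the second has $\gamma=0$. Both satisfy $2\gamma<h_\mu<h_{\rm top}$.

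On the circle, Shchetka [S2] showed that a Blaschke product whose exponent is maximal for its degree is conjugate to a linear map. Slipantschuk, Bandtlow and Just [SBJ] computed the resonances of a large class of rational Anosov maps of $\mathbb T^2$. Their class includes nonlinear maps without nontrivial resonances, but this spectral information does not determine $\gamma$.

### New results

For an Anosov diffeomorphism $T$ and a point $x$ of period $m$, put
$$\chi(x)=\tfrac1m\log\big|\det DT^m|_{E^u(x)}\big|.$$
Let $\chi_{\min}(T)$ be the infimum of $\chi$ over all periodic points.

**Theorem A (rigidity).** *Let $T$ be a volume-preserving $C^2$ Anosov diffeomorphism of $\mathbb T^d$.*

1. *We have $d\,\gamma(T)\le\chi_{\min}(T)$.*
2. *Unless $\chi=h_{\rm top}(T)$ at every periodic point, $d\,\gamma(T)<h_\mu(T)<h_{\rm top}(T)$.*
3. *Let $d=2$, let $T$ be real-analytic, and let its linear part $A$ have spectral radius $\Lambda$. Either $T$ is analytically conjugate to $A$ and has sharp exponent $\frac12\log\Lambda$, or $2\gamma(T)<h_\mu(T)<\log\Lambda$.*

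An *analytic family* is a real-analytic map $(t,x)\mapsto T_t(x)$ on $I\times\mathbb T^d$, where $I$ is an open interval and each $T_t$ is a volume-preserving Anosov diffeomorphism. It is a *deformation of $A$* if $T_0=A$. Recall that polar sets (sets of logarithmic capacity zero) have Hausdorff dimension zero.

**Theorem B (analytic families).** *For every analytic family on $\mathbb T^d$ there is a polar set $E\subset I$ such that*
$$\gamma(T_t)=\gamma_*:=\inf_{s\in I}\gamma(T_s)\qquad\text{for all }t\in I\setminus E.$$

**Corollary (universal jump).** *Let $(T_t)$ be any deformation of any hyperbolic automorphism $A$ of $\mathbb T^2$. Either every $T_t$ is analytically conjugate to $A$, or there is a constant $\gamma_*<\gamma(A)$ such that $\gamma(T_t)=\gamma_*$ outside a polar set. In particular, $\gamma(T_t)$ is lower semicontinuous at $t=0$ only in the first case.*

*In dimension $d$, the same jump occurs if $A$ has irreducible characteristic polynomial and $h_\mu(T_t)$ is not constant.*

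The next two theorems give exact values, with no exceptional parameters. Put
$$B_t(z)=\frac{z+t}{1+tz},\qquad M_m=\begin{pmatrix}m&1\\1&0\end{pmatrix},\qquad \varphi=\frac{1+\sqrt5}2 .$$
For a finite Blaschke product $b$ let $G_b(z_1,z_2)=(b(z_1)z_2,z_1)$. Let $\iota(z)=\bar z$.

**Theorem C (dimension two).** *Let $b_1,\dots,b_s$ be nonconstant finite Blaschke products vanishing to orders $p_1,\dots,p_s\ge0$ at the origin. Let $T$ be $G_{b_1}\circ\dots\circ G_{b_s}$ or its composition with $\iota$. Then $T$ is an area-preserving Anosov diffeomorphism and*
$$\gamma(T)=\tfrac12\log\Lambda',$$
*where $\Lambda'$ is the spectral radius of $M_{p_1}\cdots M_{p_s}$. This exponent is sharp when $\Lambda'>1$.*

*Consequently, every hyperbolic $A\in GL_2(\mathbb Z)$ has a deformation with $\gamma(T_t)=0$ for all $t\ne0$. If its spectral radius is not $\varphi$ or $\varphi^2$, it also has a deformation with a constant, positive sharp exponent smaller than $\gamma(A)$ for all $t\neq0$. This exponent can be taken to be $\log\varphi$ if $\det A=1$, and $\frac12\log\varphi$ if $\det A=-1$.*

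The two families of [S1] are the cases $(p_1,p_2)=(2,1)$ and $(2,0)$, with both degrees equal to two.

For $d\ge2$ and $p\ge3$, let $e^{-\beta}<1<e^{\alpha}$ be the two positive roots of $\zeta^d-p\zeta^{d-1}+1$. Define
$$\gamma_{d,p}=\frac{\alpha\beta}{\alpha+\beta},\qquad \gamma_{d,2}=0 .$$
These numbers increase strictly with $p$.

**Theorem D (every dimension).** *Let $d,p\ge2$ be integers and let $D\ge101\,p^{2d}$ be even. For $|t|<1$ put*
$$T_{p,t}(z_1,\dots,z_d)=\big(z_1^pB_t(z_1)^{D-p}z_2,\ z_3,\ \dots,\ z_d,\ z_1^{-1}\big).$$
*This is a deformation of an automorphism $A_D$ that does not depend on $p$ and has irreducible characteristic polynomial $\zeta^d-D\zeta^{d-1}+1$. For every $0<|t|\le\frac12$, the map $T_{p,t}$ is not $C^1$-conjugate to $A_D$, and*
$$\gamma(T_{p,t})=\gamma_{d,p}<\tfrac1d h_\mu(T_{p,t})<\tfrac1d h_{\rm top}(A_D)=\gamma(A_D).$$
*The exponent is sharp for $p\ge3$.*

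Thus in every dimension one irreducible automorphism can be a limit of families with as many different sharp exponents as we wish, and of a family with no double exponential mixing.

In dimension two the exponent equals that of the matrix of vanishing orders. For $d,p\ge3$ it is strictly smaller. That matrix is $A_p$, with exponent $\alpha/d$. The convex function $e^s+e^{-(d-1)s}$ equals $p$ at $s=-\beta$ and $s=\alpha$, and is less than $p$ at $s=(d-1)\beta$. So $(d-1)\beta<\alpha$, which gives $\gamma_{d,p}<\alpha/d$.

The examples show that the set $E$ in Theorem B can be nonempty. I do not decide whether it can accumulate inside $I$, or whether the cat map has a nontrivial deformation with $\gamma_*>0$.

The use of subharmonicity in a parameter is borrowed from work on counting resonances by Christiansen, Bandtlow–Naud [BN] and Jézéquel [J]. The frequency cones in Section 5 develop ideas of [SBJ] and [S1].

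## 2. Fourier coefficients

Throughout, $c$ and $C$ denote positive constants independent of $n$. Put
$$c_n(k,l)=\int (z^k\circ T^n)\,z^{-l}\,d\mu,\qquad W_n(\rho)=\sup_{k,l\ne0}e^{-\rho(|k|+|l|)}|c_n(k,l)| .$$

**Lemma 1.** *For any fixed $\rho>0$, an exponent $\gamma$ is admissible if and only if $W_n(\rho)\le C\exp(-ce^{\gamma n})$ for some $c,C$. Moreover:*

*(a) If, for all large $n$, $c_n(k,l)=0$ whenever $0<|k|,|l|\le ce^{\gamma n}$, then $\gamma$ is admissible.*

*(b) Let $\sigma>0$. If for infinitely many $n$ there are $k,l\neq0$ with $|k|+|l|-\log|c_n(k,l)|\le Ce^{\sigma n}$, then $\gamma(T)\le\sigma$.*

*(c) Admissibility is invariant under volume-preserving analytic conjugacy.*

*Proof.* The norm of the correlation form in (1) lies between $W_n(\rho)$ and $C_\rho W_n(\rho/2)$. Since $|c_n|\le1$, for $\rho<\rho'$ we have
$$W_n(\rho')\le W_n(\rho)\le W_n(\rho')^{\rho/\rho'}.$$
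This proves the first claim, and (a) and (b) follow.

If $H$ is an analytic diffeomorphism, then $\|z^k\circ H\|_\rho\le e^{C|k|}$ for small $\rho$ and all $k\ne0$. Applying (1) to these functions bounds $W_n(C)$ for the conjugated map, which gives (c). ∎

The next lemma is known [FW, FI]. We include the short proof.

**Lemma 2.** *If $A\in GL_d(\mathbb Z)$ is hyperbolic with irreducible characteristic polynomial, then $h_{\rm top}(A)/d$ is admissible.*

*Proof.* Choose Galois conjugate eigenvectors $v_i$, with $Av_i=\zeta_iv_i$, whose entries are algebraic integers. For $k\ne0$, the product $\prod_i v_i\cdot k$ is a nonzero integer. If $c_n(k,l)\ne0$, then $v_i\cdot l=\zeta_i^n\,v_i\cdot k$. Hence
$$e^{nh_{\rm top}(A)}\le\prod_{|\zeta_i|>1}|v_i\cdot l|\prod_{|\zeta_i|<1}|v_i\cdot k|\le C\max(|k|,|l|)^d .$$
Apply Lemma 1(a). ∎

## 3. Proof of Theorem A

**Part 1.** Take a point of period $m$ and translate it to $0$. Put $F=T^m$ and $J=e^{m\chi(0)}$. Choose norms on $E^u(0)$ and $E^s(0)$ in which $DF(0)$ is expanding and contracting, respectively. Let $Q_\epsilon=B^u_\epsilon\times B^s_\epsilon$ be the product of the $\epsilon$-balls.

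Fix $\delta>0$. We claim that, for all small $\epsilon$ and all $n$,
$$\mu(Q_\epsilon\cap F^{-n}Q_\epsilon)\ge c\,\epsilon^d(Je^\delta)^{-n}, \tag{2}$$
with $c$ independent of $\epsilon$ and $n$.

Choose $\eta$ small, and then $\epsilon$ small. By the usual graph transform, if $\Gamma\subset Q_\epsilon$ is a $C^1$ graph over $B_\epsilon^u$ of slope at most $\eta$, then so is $F(\Gamma)\cap Q_\epsilon$. Also, the Jacobian of $F$ along $\Gamma$ is at most $Je^\delta$. Start with $\Gamma_0=B^u_\epsilon\times\{y\}$ and put $\Gamma_{j+1}=F(\Gamma_j)\cap Q_\epsilon$. Then $F^{-n}\Gamma_n\subset\Gamma_0\cap F^{-n}Q_\epsilon$ has volume at least $c\,\epsilon^{\dim E^u}(Je^\delta)^{-n}$. Integrating over $y\in B^s_\epsilon$ gives (2).

We may assume $\gamma(T)>0$. Let $0<\sigma<\gamma(T)$ and $N=\lfloor e^{\sigma mn}\rfloor$. Consider the Fejér kernel
$$\mathcal F_N(x)=\prod_{i=1}^d\sum_{|k_i|<N}\Big(1-\frac{|k_i|}N\Big)e^{ik_ix_i}.$$
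It is nonnegative, has mean one, and is at least $cN^d$ on $Q_{c/N}$. By Lemma 1,
$$\int(\mathcal F_N\circ F^n)\,\mathcal F_N\,d\mu\le1+(2N)^{2d}e^{2dN}W_{mn}(1)\longrightarrow1 .$$
By (2), the same integral is at least $cN^d(Je^\delta)^{-n}$. Thus $d\sigma m\le\log J+\delta$. Letting $\delta\to0$ and $\sigma\to\gamma(T)$ proves part 1.

In particular, the exponent in Lemma 2 is sharp.

**Part 2.** Let $\psi=\log|\det DT|_{E^u}|$, a Hölder function. We use three standard facts.

- The measure $\mu$ is the unique equilibrium state of $-\psi$, and the pressure of $-\psi$ is zero [B].
- Two Hölder potentials with the same equilibrium state differ by a coboundary plus a constant [B].
- Measures on periodic orbits are dense among invariant probability measures [Si].

If $h_\mu=h_{\rm top}$, then $\mu$ is also the equilibrium state of $0$. If $\chi_{\min}\ge h_\mu=\int\psi\,d\mu$, then $\int\psi\,d\nu\ge h_\mu$ for every invariant $\nu$, and therefore
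$$h_\nu-2\int\psi\,d\nu\le-\int\psi\,d\nu\le -h_\mu=h_\mu-2\int\psi\,d\mu .$$
So in this case $\mu$ is also the equilibrium state of $-2\psi$.

In either case $\psi$ is cohomologous to a constant. The constant is $h_{\rm top}$, because the pressure of $-\psi$ vanishes. Thus, unless $\chi\equiv h_{\rm top}$, we have $\chi_{\min}<h_\mu<h_{\rm top}$. Now use part 1.

**Part 3.** By the Franks–Manning theorem [Man], $T$ is topologically conjugate to $A$, so $h_{\rm top}(T)=\log\Lambda$. By part 2 we may assume $\chi\equiv\log\Lambda$. Since $T$ preserves area, all its periodic orbits then have Lyapunov exponents $\pm\log\Lambda$.

De la Llave [dlL] proved that a topological conjugacy between analytic Anosov diffeomorphisms of $\mathbb T^2$ is analytic if the Lyapunov exponents at corresponding periodic points agree. So $T$ is analytically conjugate to $A$. The conjugacy carries $\mu$ to an absolutely continuous $A$-invariant probability measure, which is $\mu$ by ergodicity. By Lemma 1(c), $T$ has the same sharp exponent as $A$. ∎

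## 4. Proof of Theorem B and the Corollary

Write $c^t_n$ for the coefficients of $T_t$. The main step is to continue them to a complex neighbourhood that does not shrink as $n$ grows.

**Proposition 3.** *For each $t_0\in I$ there are a complex disc centred at $t_0$ and $C\ge1$ such that, for all $n\ge1$ and all $k,l$, the function $t\mapsto c_n^t(k,l)$ extends holomorphically to the disc and satisfies*
$$|c^t_n(k,l)|\le e^{C(n+|k|+|l|)}. \tag{3}$$

*Proof.* Take $t_0=0$ and lift the maps to $\mathbb R^d$. Each lift is a fixed linear map plus a periodic function. That function is holomorphic and bounded for $|t|$ and $|\operatorname{Im}x|$ small. For real $x$, put $x_j=T_0^jx$. We shall shadow $x_0,\dots,x_n$ by a complex orbit of $T_t$ that depends smoothly on $x$.

*Step 1: a smooth right inverse.* Define $\mathcal L_x:(\mathbb C^d)^{n+1}\to(\mathbb C^d)^n$ by
$$(\mathcal L_xu)_j=u_{j+1}-DT_0(x_j)u_j,\qquad0\le j<n.$$
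It has the right inverse $v\mapsto u$ given by
$$u_j=\sum_{i<j}DT_0^{\,j-i-1}(x_{i+1})\,v_i^s-\sum_{i\ge j}DT_0^{\,j-i-1}(x_{i+1})\,v_i^u ,$$
where $v_i=v_i^s+v_i^u$ is the hyperbolic splitting at $x_{i+1}$. The blocks of this inverse decay exponentially in $|i-j|$, so its $\ell^2$ norm is bounded uniformly in $n$ and $x$. Hence $\mathcal Q=\mathcal L_x\mathcal L_x^*$ satisfies $c_1\le\mathcal Q\le C_1$, with uniform constants $0<c_1<C_1$.

The matrix $\mathcal Q$ is block tridiagonal. Consider the series
$$\mathcal Q^{-1}=C_1^{-1}\sum_{m\ge0}(1-\mathcal Q/C_1)^m .$$
The $(i,j)$ block of the $m$-th power vanishes for $m<|i-j|$, and has norm at most $(1-c_1/C_1)^m$. So the blocks of $\mathcal Q^{-1}$ decay exponentially; this is the standard argument for band matrices, cf. [DMS].

It follows that $\mathcal G_x=\mathcal L_x^*\mathcal Q^{-1}$ is a right inverse of $\mathcal L_x$ that is uniformly bounded on $\ell^\infty$. It is real, smooth and periodic in $x$. From now on all norms are $\ell^\infty$ norms. Since $\|\partial_xx_j\|\le e^{Cn}$, differentiating the formula for $\mathcal G_x$ gives $\|\partial_x\mathcal G_x\|\le e^{Cn}$, with a larger $C$.

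*Step 2: shadowing.* Put
$$\mathcal N(t,x,u)_j=T_t(x_j+u_j)-T_0(x_j)-DT_0(x_j)u_j .$$
For $\|u\|\le r$ and $|t|<r^2$, with $r$ small, we have
$$\|\mathcal N\|\le Cr^2,\qquad\|\partial_u\mathcal N\|\le Cr,\qquad\|\partial_x\mathcal N\|\le e^{Cn}.$$
Fix $r$, independently of $n$, so small that $u\mapsto\mathcal G_x\mathcal N(t,x,u)$ is a $\frac12$-contraction of the $r$-ball into the $r/2$-ball.

Its fixed point $u(t,x)$ is holomorphic in $t$, smooth and periodic in $x$, and real for real $t$. Differentiating the fixed point equation gives $\|\partial_xu\|\le e^{Cn}$. The identity $\mathcal L_xu=\mathcal N$ says that $T_t(x_j+u_j)=x_{j+1}+u_{j+1}$.

*Step 3: change of variables.* For real $t$, the map $x\mapsto x+u_0(t,x)$ is a smooth self-map of $\mathbb T^d$ of degree one. Pulling back by it, which does not require injectivity, gives
$$c_n^t(k,l)=\int e^{ik\cdot(x_n+u_n)}\,e^{-il\cdot(x+u_0)}\det(1+\partial_xu_0)\,d\mu(x).$$
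The right side is holomorphic for $|t|<r^2$ and satisfies (3). ∎

**Proof of Theorem B.** Let $\sigma>\gamma_*$. Choose $s\in I$ and $\sigma'$ with $\gamma(T_s)<\sigma'<\sigma$. Let $I'\subset I$ be a compact interval containing $s$. Cover $I'$ by finitely many discs from Proposition 3, centred on $I'$. The extensions agree on overlaps, so (3) holds with one constant $C$ on a connected complex neighbourhood $\Omega$ of $I'$.

The exponent $\sigma'$ is not admissible for $T_s$. By Lemma 1, for $n$ in an infinite set $S$ there are $k_n,l_n\neq0$ with
$$e^{-C(|k_n|+|l_n|)}|c_n^s(k_n,l_n)|\ge\exp(-e^{\sigma'n}).$$
The functions
$$U_n(t)=\log|c^t_n(k_n,l_n)|-C(n+|k_n|+|l_n|)$$
are subharmonic and nonpositive on $\Omega$, and $U_n(s)\ge-e^{\sigma'n}-Cn$. Therefore
$$U=\sum_{n\in S}e^{-\sigma n}U_n$$
is a decreasing limit of subharmonic functions, and $U(s)>-\infty$. So $U$ is subharmonic, and $\{U=-\infty\}$ is a polar $G_\delta$ set [R, Chapters 2–3].

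If $t\in I'$ and $U(t)>-\infty$, then $-U_n(t)\le|U(t)|e^{\sigma n}$ for all $n\in S$. Lemma 1(b) gives $\gamma(T_t)\le\sigma$.

Now exhaust $I$ by countably many intervals $I'$, and let $\sigma$ run through a sequence decreasing to $\gamma_*$. A countable union of Borel polar sets is polar, and the theorem follows. ∎

**Proof of the Corollary.** All $T_t$ are topologically conjugate to $A$, and $\gamma(A)=h_{\rm top}(A)/d$.

If $d=2$ and some $T_s$ is not analytically conjugate to $A$, then $\gamma(T_s)<\gamma(A)$ by Theorem A(3). In dimension $d$, if $h_\mu(T_s)\ne h_{\rm top}(A)$ for some $s$, then
$$d\gamma(T_s)\le\chi_{\min}(T_s)\le h_\mu(T_s)<d\gamma(A).$$
In both cases $\gamma_*<\gamma(A)$, and Theorem B applies. Since $I\setminus E$ is dense, $\liminf_{t\to0}\gamma(T_t)=\gamma_*$. ∎

## 5. Frequency paths and the proof of Theorem C

Put $a=d-1$ and fix $\varepsilon=\pm1$. Let $b_j$ be finite Blaschke products, with $b_j(z)=\kappa_jz^{p_j}+\cdots$ and $\kappa_j\ne0$. Define
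$$S_j(z)=(b_j(z_1)z_2,\ z_3,\dots,z_d,\ z_1^\varepsilon).$$
Each $S_j$ is a shear followed by an automorphism, so it is a volume-preserving diffeomorphism. We have
$$z^k\circ S_j=b_j(z_1)^{k_1}z_1^{\varepsilon k_d}\,z_2^{k_1}\cdots z_d^{k_{d-1}}.$$

Write $[z^m]$ for the $m$-th Fourier coefficient on the circle. By repeated use of Parseval's identity, the coefficient of $z^l$ in $z^k\circ S_1\circ\dots\circ S_N$ is the iterated sum
$$\sum_y\ \prod_{j=1}^N\,[z^{\,y_{j+1}-\varepsilon y_{j-a}}]\,b_j^{\,y_j}. \tag{4}$$
Here $y=(y_j)_{1-a\le j\le N+1}$ runs over the integer sequences with
$$(y_1,y_0,\dots,y_{1-a})=k,\qquad(y_{N+1},y_N,\dots,y_{N+1-a})=l.$$

The Fourier support of $b_j^y$ lies in $[p_jy,\infty)$ for $y>0$, lies in $(-\infty,p_jy]$ for $y<0$, and is $\{0\}$ for $y=0$. So a term of (4) vanishes unless
$$y_{j+1}-\varepsilon y_{j-a}=m_jy_j\quad\text{for some real }m_j\ge p_j\qquad(1\le j\le N). \tag{5}$$
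We call such a sequence a *path* from $k$ to $l$. If (5) holds with $m_j=p_j$ for all $j$, the corresponding term has modulus $\prod_j|\kappa_j|^{|y_j|}$.

**Proof of Theorem C.** In angular coordinates, $DG_b=M_{|b'(z_1)|}$, and $|b'|>0$ on the circle. Thus $D(T^2)$ has positive entries and determinant one. It maps the closed positive quadrant strictly into itself, so $T$ is Anosov by the cone criterion.

Conjugation by $\iota$ replaces $b(z)$ by $\overline{b(\bar z)}$, which has the same $p$ and $|\kappa|$. The map $\iota$ itself only changes the sign of a frequency. So in both cases $c_n(k,\pm l)$ is given by (4) with $d=2$, $\varepsilon=1$ and $N=ns$, where $p_j$ and $|\kappa_j|$ have period $s$.

For a path with $k\neq0$, define the nonzero integer column vectors
$$v_j=(y_{j+1},y_j),\qquad\tilde v_j=(-1)^j(y_j,-y_{j+1}).$$
By (5),
$$v_j=M_{m_j}v_{j-1},\qquad \tilde v_{j-1}=M_{m_j}\tilde v_j,\qquad M_{m_j}\ge M_{p_j}\ge0, \tag{6}$$
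where inequalities are entrywise. For each $j$, at least one of the four vectors $\pm v_j,\pm\tilde v_j$ is nonnegative.

*Admissibility.* Let $P=M_{p_1}\cdots M_{p_s}$ and suppose $\Lambda'>1$. A nonnegative matrix in $GL_2(\mathbb Z)$ that is triangular or has zero diagonal has spectral radius one. So $P$ is primitive. By Perron–Frobenius, both $|P^qv|$ and $|(P^{\mathsf t})^qv|$ are at least $c\Lambda'^q$ for every nonzero integer vector $v\ge0$.

Given a path, let $q$ be the least integer in $[0,n]$ for which one of $\pm v_{qs}$ is nonnegative. Put $q=n+1$ if there is none. Applying (6) forwards from $qs$ gives $|l|\ge c\Lambda'^{\,n-q}$. Applying it backwards from $(q-1)s$ gives $|k|\ge c\Lambda'^{\,q-1}$. These bounds are trivial when $q=n+1$ and $q=0$, respectively.

Hence $|k||l|\ge c\Lambda'^{\,n}$ whenever a path exists. By Lemma 1(a), $\frac12\log\Lambda'$ is admissible.

*Upper bound on $\gamma$.* Now allow $\Lambda'\ge1$. Let $n$ be divisible by $4$ and put $i=ns/2$, an even multiple of $s$. Let $y^*$ be the path with $y_i^*=1$, $y_{i+1}^*=0$ and all $m_j=p_j$. Let $k,l$ be its endpoints. Then $v^*_i=(0,1)$ and $\tilde v_i^*=(1,0)$, so $v_N^*$ and $\tilde v_0^*$ are nonzero and nonnegative.

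We claim that $y^*$ is the only path from $k$ to $l$. Let $y$ be any such path. By (6), neither $v_i=(y_{i+1},y_i)$ nor $\tilde v_i=(y_i,-y_{i+1})$ can be nonpositive. So $y_i\ge1$, and therefore $v_i\ge v_i^*$ or $\tilde v_i\ge\tilde v_i^*$.

In the first case, induction gives
$$v_j-v_j^*\ge M_{p_j}(v_{j-1}-v^*_{j-1})\ge0\qquad(j>i).$$
The difference vanishes at $j=N$, and each $M_{p_j}$ is invertible. So $v_j=v_j^*$ for all $j\ge i$. In particular $\tilde v_i=\tilde v_i^*$, and the same argument run backwards gives $y=y^*$. The second case is symmetric.

Thus the sum (4) has modulus $\prod_j|\kappa_j|^{|y^*_j|}$. For any $\sigma>\frac12\log\Lambda'$ we have $\sum_j|y_j^*|\le Ce^{\sigma n}$. Lemma 1(b) gives $\gamma(T)\le\sigma$, and the formula for $\gamma(T)$ follows.

*The deformations.* By the classical theory of periodic continued fractions, every hyperbolic $A$ is conjugate in $GL_2(\mathbb Z)$ to $\pm M_{D_1}\cdots M_{D_s}$ with all $D_j\ge1$. Here $\det A=(-1)^s$. For any $0\le p_j\le D_j$, the choice $b_j=z^{p_j}B_t^{D_j-p_j}$ gives a deformation whose vanishing orders are $p_j$ for $t\neq0$.

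- Taking all $p_j=0$ gives $\Lambda'=1$.
- For even $s$, taking $(p_j)=(1,1,0,\dots,0)$ gives $\Lambda'=\varphi^2$.
- For odd $s$, taking $(p_j)=(1,0,\dots,0)$ gives $\Lambda'=\varphi$.

The numbers $\varphi^2$ and $\varphi$ are the least spectral radii of hyperbolic integer matrices of determinant $1$ and $-1$, respectively. This proves the remaining claims. ∎

## 6. Proof of Theorem D

Write $T=T_{p,t}$, $a=d-1$, $r=D-p$ and $b=z^pB_t^r$. We use (4) with $\varepsilon=-1$ and $N=n$.

### 6.1 Hyperbolicity and entropy

In angular coordinates,
$$DT\cdot X=(|b'|X_1+X_2,\ X_3,\dots,X_d,\ -X_1),\qquad|b'|=p+r|B_t'|>2.$$
By Mather's criterion [Mat], $T$ is Anosov if the equation $X\circ T-DT\cdot X=Y$ has a unique continuous solution for every continuous $Y$. Eliminating $X_2,\dots,X_d$ reduces it to
$$X_1\circ T+X_1\circ T^{-a}-|b'|X_1=\tilde Y,$$
where $\tilde Y$ is determined by $Y$. Since $\min|b'|>2$, this has a unique solution by the contraction principle.

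For real $m>2$, Rouché's theorem shows that $\zeta^d-m\zeta^{d-1}+1$ has $d-1$ roots in the open unit disc. The remaining root $\Lambda_m>1$ satisfies $\Lambda_m+\Lambda_m^{-a}=m$. For integer $m$ the polynomial is irreducible: a nonconstant monic integer factor not vanishing at $\Lambda_m$ would have a nonzero constant term of modulus less than one. Hence $\gamma(A_D)=h_{\rm top}(A_D)/d$.

At the fixed point $(1,\dots,1)$, the derivative of $T$ has this characteristic polynomial with $m=p+r\frac{1-t}{1+t}$. For $t\ne0$ we have $m\ne D$, so $\chi\ne h_{\rm top}$ there. This excludes a $C^1$ conjugacy. Theorem A(2) then gives the strict inequalities in Theorem D. It remains to compute $\gamma(T)$.

### 6.2 A maximum principle

Call $1,\dots,n$ the *interior* sites, $1-a,\dots,0$ the *left boundary*, and $n+1$ the *right boundary*. At interior sites put
$$\Delta u_j=u_{j+1}+u_{j-a}-pu_j .$$
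If $\Delta u\ge0$ on an interval $[i_0,i_1]$ of interior sites, then on that interval
$$u\le\max(0,\ u_{i_0-a},\dots,u_{i_0-1},\ u_{i_1+1}). \tag{7}$$
Indeed, since $p\ge2$, a larger maximum at $j$ would force $u_{j+1}=u_j$, and would propagate to $i_1+1$. In particular, $\Delta H=0$ has a unique real solution with given boundary values, and the comparison principle holds.

By (5), every path satisfies $\Delta|y|\ge0$ and $\Delta\max(-y,0)\ge0$. We shall use the following consequence.

$(*)$ *If $k,l\ge0$ and $l_2\ge1$, then every path from $k$ to $l$ has $y_j\ge1$ and $\Delta y_j\ge0$ at all interior sites.*

Indeed, (7) gives $y\ge0$. If $y_j=0$ at an interior site, then (5) gives $y_{j+1}+y_{j-a}=0$, so $y_{j+1}=0$. Continuing, we get $l_2=y_n=0$, a contradiction. The inequality $\Delta y_j\ge0$ now follows from (5).

**The case $p=2$.** Take $k=l=(1,\dots,1)$. By (7) and $(*)$, the only path is $y\equiv1$. So $c_n(k,l)=t^{rn}$, and $\gamma(T)=0$ by Lemma 1(b).

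From now on let $p\ge3$ and $\gamma=\gamma_{d,p}$. The function
$$\Phi_j=e^{-\beta j}+e^{-\alpha(n+1-j)}$$
satisfies $\Delta\Phi=0$, and $1\le\Phi\le C$ on the boundary. Its two terms are equal at $j_0=\alpha(n+1)/(\alpha+\beta)$. Hence
$$\Phi_j\ge e^{-\gamma(n+1)}\ \text{ for all }j,\qquad \Phi_j\le Ce^{-\gamma n}\ \text{ for }|j-j_0|\le d. \tag{8}$$

**Admissibility of $\gamma$.** By comparison, every path satisfies $|y_j|\le\max(|k|,|l|)\,\Phi_j$. If $|k|,|l|\le ce^{\gamma n}$, with $c$ small and $n$ large, then (8) shows that $d$ consecutive entries of $y$ vanish. By (5) all later entries vanish, so $l=0$. Lemma 1(a) applies.

### 6.3 Endpoints that prevent cancellation

Unlike in Section 5, we cannot rely on a unique path, and the terms of (4) might cancel. We choose endpoints for which every path has $\Delta y$ uniformly bounded. All terms will then have the same sign.

Let $L,R\ge0$ be integers. A *positive path with data $(L,R)$* is an integer sequence that equals $L$ on the left boundary, equals $R$ on the right boundary, and has $y_j\ge1$ and $\Delta y_j\ge0$ at all interior sites. Put $K=10p^d$.

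**Lemma 4.** *For each $n\ge d$ there are $L,R$ with $L+R\le Ce^{\gamma n}$ such that positive paths with data $(L,R)$ exist, and all of them satisfy $\Delta y\le K$.*

*Proof.* Let $H^-$ and $H^+$ solve $\Delta H=0$ with data $(1,0)$ and $(0,1)$, respectively. Then $0\le H^\pm\le1$. Put $H^{L,R}=LH^-+RH^+$.

*Step 1: rounding.* For $H=H^{L,R}$, let $[H]$ equal $\lfloor H_j\rfloor-2$ at interior sites and $H_j$ on the boundary. Then $[H]\ge H-3$, and
$$\Delta[H]_j\ge(H_{j+1}-3)+(H_{j-a}-3)-p(H_j-2)=2p-6\ge0 .$$
By comparison, $H^{Z,Z}\ge Z\Phi/C$. By (8), there is an integer $Z\le C'e^{\gamma n}$ with $H^{Z,Z}\ge4$. Then $[H^{Z,Z}]$ is a positive path.

Among all data admitting a positive path, choose $(L,R)$ with $L+R$ minimal. Then $L+R\le2Z$.

*Step 2: Harnack inequalities.* Suppose $w\ge0$ and $\Delta w\le0$. Then $pw_i\ge w_{i+1}$ and $pw_i\ge w_{i-a}$. The steps $i\to i+1$ and $i\to i-a$ make any block of $d$ consecutive interior sites into a cycle of length $d$. Hence
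$$w_i\ge p^{-a}w_j\qquad\text{for interior }i,j\text{ with }|i-j|\le a. \tag{9}$$
Moreover, for interior $i,j$,
$$H_i^-\ge p^{-a}H_j^-\quad(i\le j),\qquad H_i^+\ge H_j^+\quad(i\ge j). \tag{10}$$
The first inequality is (9) when $j\le i+a$. Otherwise, (7) on $[i+a,n]$ gives $H^-_j\le\max(H_i^-,\dots,H^-_{i+a-1})$, and (9) applies again. The second inequality is (7) on $[1,i-1]$.

*Step 3: using minimality.* Let $H=H^{L,R}$. Suppose a positive path $y$ with data $(L,R)$ has $\Delta y_j>K$ for some $j$. The function $w=H-y$ is nonnegative and satisfies $\Delta w\le0$. Also
$$pw_j=w_{j+1}+w_{j-a}+\Delta y_j>K,$$
so $w_j>10p^a$. Choose an interior block $[i_0,i_0+a]$ containing $j$. By (9), $y<H-10$ on this block. Since $H_j\ge w_j$, we have $LH_j^->5p^a$ or $RH^+_j>5p^a$.

Suppose first that $LH_j^->5p^a$. Then $L\ge1$. Put $y'=[H^{L-1,R}]$, so that $y'\ge H-4$ and $\Delta y'\ge0$. We have $y'>y$ on the block. By (10), $y'_i\ge1$ at all interior sites $i\le j$. Define
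$$y''_i=y'_i\quad(i<i_0),\qquad y''_i=\max(y_i,y_i')\quad(i\ge i_0).$$
This integer sequence has data $(L-1,R)$ and is at least one in the interior.

Consider an interior site $i$. If $y_i''=y_i'$, then $\Delta y''_i\ge\Delta y'_i\ge0$, because $y''\ge y'$ everywhere. Otherwise $i>i_0+a$ and $y_i''=y_i$. In that case $y''\ge y$ at $i-a$ and $i+1$, so $\Delta y_i''\ge\Delta y_i\ge0$. Thus $y''$ is a positive path, contradicting minimality.

If instead $RH_j^+>5p^a$, put $y'=[H^{L,R-1}]$. Again $y'>y$ on the block, and now (10) gives $y'_i\ge1$ at all interior sites $i\ge j$. Define $y''_i=\max(y_i,y'_i)$ for $i\le i_0+a$, and $y''_i=y'_i$ for larger $i$. An interior site with $y_i''\neq y_i'$ has $i<i_0$, so $y''\ge y$ at $i-a$ and $i+1$. As before, $y''$ is a positive path. Its data are $(L,R-1)$, again a contradiction. ∎

**Lemma 5.** *If $0<|t|\le\frac12$, $m\ge K^2$ and $0\le q\le K$, then $[z^q]B_t^m=t^{m-q}\omega$ for some real $\omega\ge1$.*

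*Proof.* For $q=0$ we have $\omega=1$. For $q\ge1$, expanding the $m$-th power of $B_t=t+(1-t^2)z/(1+tz)$ gives
$$\omega=\sum_{s=1}^q\binom ms\binom{q-1}{s-1}(1-t^2)^s(-t^2)^{q-s}.$$
The terms alternate in sign. The modulus of the ratio of term $s-1$ to term $s$ is
$$\frac{s(s-1)}{(m-s+1)(q-s+1)}\cdot\frac{t^2}{1-t^2}\le\frac13 .$$
Therefore $\omega\ge\frac23\binom mq(1-t^2)^q\ge\frac23\big(\frac{3m}{4q}\big)^q\ge1$. ∎

### 6.4 End of the proof

Take $(L,R)$ from Lemma 4, and a positive path $y^*$ with these data. Let $k,l$ be its endpoints. They are nonzero, and $y^*\le L+R$ by (7).

By $(*)$, every path $y$ from $k$ to $l$ is a positive path with data $(L,R)$. There are finitely many of these, and each satisfies $0\le\Delta y_j\le K$. Also $ry_j\ge r\ge K^2$, by the assumption on $D$. By Lemma 5, the term of (4) corresponding to $y$ is
$$\prod_{j=1}^n[z^{\Delta y_j}]B_t^{\,ry_j}=t^{e(y)}\,\omega(y),\qquad\omega(y)\ge1,$$
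where
$$e(y)=\sum_{j=1}^n(ry_j-\Delta y_j)=\sum_{j=1}^n(Dy_j-y_{j+1}-y_{j-a}).$$

The last sum equals $(D-2)\sum_{j=1}^ny_j$ plus an integer depending only on $k$ and $l$. Since $D$ is even, all the $e(y)$ have the same parity. So all nonzero terms of (4) have the same sign, and
$$|c_n(k,l)|\ge|t|^{e(y^*)}\ge|t|^{\,rn(L+R)} .$$
Thus $|k|+|l|-\log|c_n(k,l)|\le Cne^{\gamma n}$ for all $n\ge d$. Lemma 1(b), applied with every $\sigma>\gamma$, gives $\gamma(T)\le\gamma_{d,p}$. Together with §6.2, this proves Theorem D. ∎
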